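\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\ot}{\otimes}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}

\begin{document}

\title[Koszulity of closed forms and leading terms]
{Koszulity of closed forms in a disk \\ can be read off from their leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short proof of Positselski's theorem that the closed
logarithmic forms in a disk constitute a Koszul algebra, for both
the ordinary and the completed tensor products.
 One finite filtration of the bar-complex handles the two cases
together, and the only analysis involved is integration in one variable.
\end{abstract}

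\maketitle

\section*{Introduction}

 The subject of this note is the graded algebra $Z$ of closed
differential forms in a disk $D$ that are allowed logarithmic poles
along some of the coordinate hyperplanes.
 The disk can be algebraic, formal, complex analytic, or smooth.
 Interest in $Z$ comes from A.~Levin's description of mixed Hodge--Tate
sheaves near a normal crossing divisor: Koszulity of $Z$ implies that
the bar-construction of the DG-algebra governing these sheaves has
cohomology in degree zero only (see the introduction to~\cite{Pos}).

 L.~Positselski~\cite{Pos} proved that $Z$ is Koszul, and also that it is
\emph{topologically} Koszul, that is, the exactness persists when tensor
products are replaced by spaces of forms on the powers of~$D$.
 His is the only proof known to us.
 It treats $Z$ as a module over the exterior algebra of forms with
constant coefficients.
 The Poincar\'e lemma and two hyperhomology spectral sequences bound
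the syzygies of this module, and a change of rings theorem
\cite[Theorem~6.1]{Pbogom} gives the nontopological statement.
 For the topological one, the change of rings theorem is proved anew for
quasi-algebras, by an induction involving several auxiliary families of
complexes, and the module computation is repeated with parameters.

 We work with the bar-complex directly, and need none of these tools.
 In a suitable frame of $1$-forms, the leading coefficient of a closed
form is an arbitrary function killed by certain vector fields.
 Passing to leading terms therefore turns the bar-complex into
a complex of spaces of functions whose differentials are restrictions
to diagonals.
 This complex is exact below the top degree, because a function on
a diagonal can be extended so as not to depend on the additional point.
 The argument is the same for both kinds of tensor products.
 It occupies Sections~\ref{leading} and~\ref{koszul} and relies on no
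outside results.
 Section~\ref{remarks} deals with two side cases mentioned in~\cite{Pos}.

 Filtering a bar-complex by words is the method of S.~Priddy's theorem on
PBW-bases~\cite[Section~5]{Pr}; see \cite[Chapter~4]{PP}, and
\cite{Pnum} for an application to infinite-dimensional algebras.
 Our words record only the frame, so there are finitely many of each
length and no basis in a space of functions has to be chosen.
 The computation of leading terms is in the spirit of quasi-regular and
Pommaret bases~\cite{GS,Sei}, and the lemma of Section~\ref{koszul} is
a form of the normalization argument for simplicial abelian groups.

\section{Leading Terms of Closed Forms}  \label{leading}

 Fix integers $0\le v\le u$.
 By a disk $D$ with coordinates $z_1,\dots,z_u$ we mean the affine space
or the formal disk over a field $k$ of characteristic zero, or a ball or
polydisk centered at the origin, with holomorphic ($k=\mathbb C$) or
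smooth ($k=\mathbb R$) functions.
 Polynomials and formal series with divided powers over a field of prime
characteristic are allowed as well; for these we assume $v=0$ until
Section~\ref{remarks}.

 Let $\cO$ be the ring of functions on~$D$.
 The logarithmic de~Rham algebra $\Omega$ is the exterior algebra over
$\cO$ on the free generators $dz_i/z_i$, \ $i\le v$, and $dz_i$, \ $i>v$.
 Let $Z\subset\Omega$ be the kernel of~$d$; then $Z^0=k$.
 Writing $\partial_i=\partial/\partial z_i$, we introduce the following
$1$-forms and vector fields:
$$
\begin{array}{lll}
 \eta_i=dz_i/z_i-dz_v/z_v,\quad & \xi_i=z_i\partial_i
   & \text{for } i<v,\\[3pt]
 \eta_i=dz_v/z_v, & \xi_i=z_1\partial_1+\dots+z_v\partial_v\quad
   & \text{for } i=v,\\[3pt]
 \eta_i=dz_i, & \xi_i=\partial_i & \text{for } i>v.
\end{array}
$$
 The forms $\eta_i$ are closed, they are again free generators
of~$\Omega$, and $df=\sum_i\xi_i(f)\,\eta_i$ for $f\in\cO$.
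 For $I\subset\{1,\dots,u\}$, let $\eta_I$ be the product of
the $\eta_i$, \ $i\in I$, taken in increasing order.

 A \emph{function of the points $x_1,\dots,x_m$} of $D$ will mean
an element of $\cO^{\ot m}$ in the \emph{nontopological setting}, and
a function on $D^m$ (of the same kind as on~$D$) in
the \emph{topological setting}.
 Everything below applies to either setting.
 A superscript $(t)$ indicates that a form or a vector field is taken
in the point~$x_t$.

 Let $n_1,\dots,n_m\ge1$.
 A form of multidegree $(n_1,\dots,n_m)$ is a linear combination, with
functions of $x_1,\dots,x_m$ as coefficients, of the \emph{monomials}
\begin{equation} \label{monomial}
 \eta^{(1)}_{I_1}\wedge\dots\wedge\eta^{(m)}_{I_m},
 \qquad |I_t|=n_t.
\end{equation}
 Such a form is closed if and only if it is closed with respect to each
point separately.
 So the space $\Z_{n_1,\dots,n_m}$ of closed forms of this multidegree
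is $Z^{n_1}\ot\dots\ot Z^{n_m}$ in the nontopological setting.
 In the topological setting, it is the completed tensor product as
defined in~\cite[Section~2]{Pos}.

 The \emph{word} of the monomial~\eqref{monomial} is obtained by listing
the elements of $I_1$ in increasing order, then those of $I_2$, and
so on.
 Words of the same length are compared by the first letter in which
they differ.
 The \emph{leading term} of a nonzero form is its nonzero term with
the largest word.

\begin{lem}
 The product of a nonzero function $f$ and the monomial~\eqref{monomial}
is the leading term of a closed form if and only if
\begin{equation} \label{condition}
 \xi^{(t)}_j f=0 \qquad\text{for all $t$ and all } j>\max I_t.
\end{equation}
\end{lem}

\begin{proof}
 ``Only if'': let $\omega$ be such a closed form, and let $j>\max I_t$.
 Consider the coefficient in $d\omega$ of the monomial obtained
from~\eqref{monomial} by adjoining $j$ to~$I_t$.
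 The leading term of $\omega$ contributes $\pm\xi_j^{(t)}f$.
 Any other contribution would come from a monomial obtained
from~\eqref{monomial} by replacing an element of $I_t$ with~$j$.
 Such monomials have larger words, so they do not occur in~$\omega$.
 Hence $\xi_j^{(t)}f=0$.

 ``If'': first let $m=1$, \ $I=I_1$, and $i=\max I$.
 We define a closed $1$-form $\rho_if$ equal to $f\eta_i$ plus
a combination of the $\eta_j$ with $j<i$.
\begin{itemize}
\item If $i>v$, then $f$ depends on $z_1,\dots,z_i$ only.
 So does $g=\int_0^{z_i}f\,dz_i$, and $\xi_ig=f$.
 Put $\rho_if=dg$.
\item If $i=v$, then $f$ depends on $z_1,\dots,z_v$ only.
 So does the regular function
$g(z)=\int_0^1\bigl(f(\tau z)-f(0)\bigr)\,d\tau/\tau$,
and $\xi_vg=f-f(0)$.
 Put $\rho_if=dg+f(0)\,\eta_v$.
\item If $i<v$, then $f$ depends on $z_1,\dots,z_v$ only and is killed
by the Euler field~$\xi_v$, so it is constant.
 Put $\rho_if=f\eta_i$.
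\end{itemize}
 (Polynomials and formal series are integrated termwise.)
 The form
$$
 R_If=\eta_{I\setminus\{i\}}\wedge\rho_if
$$
is closed.
 Its leading term is $f\eta_I$, since its other monomials are obtained by
replacing the element $i$ of $I$ with a smaller one.

 The linear operators $R_I$ can be applied in one of several points,
with the others as parameters, and the formulas show that they commute
with differentiation in the parameters.
 For arbitrary~$m$, apply $R_{I_m}$ to $f$ in the point $x_m$, then apply
$R_{I_{m-1}}$ in the point $x_{m-1}$ to all the resulting coefficients,
and so on.
 Each step preserves the conditions~\eqref{condition} in the points still
to be treated, and closedness in the points already treated.
 The result is a closed form with the required leading term.
\end{proof}

 The choice of the frame matters here.
 With the frame $dz_i/z_i$, Lemma would fail already for $u=v=2$, as no
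form $z_1\,dz_2/z_2+g\,dz_1/z_1$ with $g\in\cO$ is closed.

\section{Ordinary and Topological Koszulity}  \label{koszul}

 Let $B_n$ be the part of internal degree $n$ of the reduced bar-complex
of~$Z$.
 Its term of homological degree $m$ is the sum of the spaces
$Z^{a_1}\ot\dots\ot Z^{a_m}$ with $a_t\ge1$ and $a_1+\dots+a_m=n$, and
its differential is the alternating sum of the multiplications of
adjacent factors.
 It computes $\Tor^Z_{m,n}(k,k)$, so $Z$ is \emph{Koszul} when every
$B_n$ has homology in degree $n$ only.

 For $n_1,\dots,n_q\ge1$, let $\B_{n_1,\dots,n_q}$ be the complex obtained
from $B_{n_1}\ot\dots\ot B_{n_q}$ by writing $\Z_{a_1,\dots,a_m}$ in place
of $Z^{a_1}\ot\dots\ot Z^{a_m}$, and pull-backs to diagonals in place of
multiplications.
 In the nontopological setting this changes nothing.
 \emph{Topological Koszulity} of $Z$, or Koszulity of the quasi-algebra
$\Z$ in the terminology of~\cite[Section~2]{Pos}, means that in
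the topological setting each of these complexes has homology in
degree $n=n_1+\dots+n_q$ only.

 It is convenient to index the summands of $\B=\B_{n_1,\dots,n_q}$ by
the subsets $J$ of
$$
 P=\{1,\dots,n\}\setminus\{n_1,\ n_1+n_2,\ \dots,\ n\}.
$$
 Given $J$, divide the sequence $1,\dots,n$ into blocks by cutting it
after every $t\notin J$, and attach a point $x_t$ to the block that
\emph{ends} at~$t$.
 Let $\Z(J)$ be the space of closed forms in these points whose degree
in each point is the length of its block.
 For $t\in P\setminus J$, let $\mu_t\colon\Z(J)\to\Z(J\cup\{t\})$
substitute the point of the next block for~$x_t$.
 The maps $\mu_t$ commute with each other, and
$$
 \B=\bigoplus\nolimits_{J\subset P}\Z(J),
$$
with $\Z(J)$ in degree $n-|J|$ and the differential $\sum_t\pm\mu_t$.
 The values of the signs will play no role.

\begin{lem}
 Let $T$ be a finite set of integers and $K=\bigoplus_{J\subset T}K_J$ be
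a complex with $K_J$ in degree $n-|J|$ and the differential\/
$\sum_t\pm\mu_t$, where the maps $\mu_t\colon K_J\to K_{J\cup\{t\}}$, \
$t\in T\setminus J$, commute with each other.
 Suppose that there are linear maps
$\sigma_t\colon K_{J\cup\{t\}}\to K_J$ such that
$$
 \mu_t\sigma_t=\Id \qquad\text{and}\qquad
 \mu_r\sigma_t=\sigma_t\mu_r \quad\text{for } r>t.
$$
 Then $K$ has homology in degree $n$ only.
\end{lem}

\begin{proof}
 For empty $T$ there is nothing to prove.
 Otherwise, let $r=\max T$.
 The kernels $K'_J$ of the maps $\mu_r\colon K_J\to K_{J\cup\{r\}}$, \
$J\subset T\setminus\{r\}$, form a subcomplex $K'\subset K$.
 Since these maps are surjective, $K/K'$ is the cone of an isomorphism,
and so is acyclic.
 The maps $\sigma_t$ with $t<r$ commute with $\mu_r$, hence they
preserve~$K'$.
 Thus $K'$ satisfies the hypothesis for the set $T\setminus\{r\}$, and
we conclude by induction.
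\end{proof}

\begin{thm}
 In both settings, the complex $\B_{n_1,\dots,n_q}$ has homology in
degree $n=n_1+\dots+n_q$ only.
\end{thm}

\begin{proof}
 For a word $w=w_1\dots w_n$ in the letters $1,\dots,u$, let $F_{\le w}$
and $F_{<w}$ be the subspaces of $\B$ consisting of the forms all of
whose monomials have words $\le w$ and $<w$, respectively.
 Apply $\mu_t$ to a monomial with the word~$w$.
 If $w_t<w_{t+1}$, the result is a monomial with the same word.
 Otherwise the letters of the merged block are not increasing.
 Then either one of them is repeated and the result is zero, or they
have to be sorted, which makes the word smaller.
 So the $F_{\le w}$ form a finite filtration of $\B$ by subcomplexes, and
it suffices to show that each $K=F_{\le w}/F_{<w}$ has homology in
degree $n$ only.

 Put $T=\{\,t\in P\mid w_t<w_{t+1}\,\}$.
 A monomial with the word $w$ and the blocks determined by $J$ exists if
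and only if $J\subset T$.
 In this case it is unique, and the largest letter in the block ending
at $t$ is~$w_t$.
 By Lemma of Section~\ref{leading}, taking the coefficient of this
monomial identifies $K$ with $\bigoplus_{J\subset T}K_J$, where $K_J$ is
the space of all functions $f$ of the points $x_t$, \ $t\notin J$,
such that
$$
 \xi_j^{(t)}f=0 \qquad\text{for all $t\notin J$ and } j>w_t.
$$
 By the previous paragraph, $\mu_t$ induces zero on $K$ if $t\notin T$.
 If $t\in T$, it acts on functions by substituting the next point
for~$x_t$.

 Define $\sigma_t\colon K_{J\cup\{t\}}\to K_J$ by regarding a function as
a function of one more point $x_t$, on which it does not depend.
 Clearly $\mu_t\sigma_t=\Id$.
 For $r>t$ the substitution $\mu_r$ involves only points to the right
of~$x_t$, so it commutes with~$\sigma_t$.
 Now Lemma above applies.
\end{proof}

\begin{cor}
 For each of the disks of Section~\ref{leading}, the algebra $Z$ of closed
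logarithmic forms is Koszul, both nontopologically and topologically.
\qed
\end{cor}

 The proof also describes the top homology spaces $H_n(\B)$, which make
up the dual coalgebra or quasi-coalgebra.
 The graded piece of $H_n(\B)$ corresponding to a word $w$ is $H_n(K)$,
the space of functions in $K_\varnothing$ that vanish on the diagonals
$x_t=x_{t+1}$, \ $t\in T$.

\section{Remarks on Divided Powers and Other Spaces}  \label{remarks}

 Nothing in this section is used above.
 Write $Z^+=Z^1\oplus Z^2\oplus\dotsb$ and $Z'=k\oplus Z^+$.

 Consider divided powers in characteristic~$p$ with $v>0$.
 The field $z_s\partial_s$ multiplies the $a$-th divided power
$z_s^{[a]}$ by~$a$, so $z_1^{[p]}$ is a closed function and $Z^0\ne k$.
 In this case the Koszulity assertion has to be understood as referring
to~$Z'$, and our proof establishes it after one adjustment.
 Passing to a finite extension of~$k$, which does not affect exactness,
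choose $\lambda_1,\dots,\lambda_v\in k$ linearly independent over
$\mathbb F_p$, with $\lambda_v=1$.
 Modify the frame by setting
$$
 \eta_i=dz_i/z_i-\lambda_i\,dz_v/z_v \quad\text{for } i<v,
 \qquad \xi_v=\lambda_1z_1\partial_1+\dots+\lambda_vz_v\partial_v.
$$
 Then $\xi_v$ multiplies $z_1^{[a_1]}\dotsm z_v^{[a_v]}$ by
$\sum_s\lambda_sa_s$.
 This scalar vanishes only when $p$ divides all the~$a_s$, and such
a monomial is closed.
 For $f=f(z_1,\dots,z_v)$, let $f_0$ be the sum of the terms of this
kind; termwise division gives $g$ with $\xi_vg=f-f_0$.
 In Lemma of Section~\ref{leading}, put $\rho_vf=dg+f_0\eta_v$.
 For $i<v$ one has $f=f_0$, so $\rho_if=f\eta_i$ is still closed.
 The rest of the proof of Theorem is unchanged.

\medskip
 In~\cite[Section~1]{Pos}, the nontopological statement is extended to
spaces \'etale over a disk and satisfying the Poincar\'e lemma by means
of the following criterion.
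 Let $\Omega$ be a nonnegatively graded DG-algebra with cocycles $Z$ and
cohomology~$H$, and let $A\to Z$ be a morphism from a Koszul algebra.
 Suppose that $\Omega$ and $H$ are Koszul left $A$-modules, meaning that
their $\Tor_i^A(k,{-})$ lie in internal degree~$i$.
 Then $Z^+$, shifted down by~$1$, is a Koszul $A$-module, and $Z'$ is
a Koszul algebra.
 For completeness we include a proof.
 Its first half is Positselski's argument with an induction in place of
the spectral sequences, and its second half is the syzygy argument
of~\cite[Subsection~3.2]{CDR}.

 Let $t_i(M)$ be the supremum of the internal degrees in
$\Tor^A_i(k,M)$, with $t_{-1}=-\infty$.
 The differential identifies $\Omega/Z$ with $d\Omega$ up to signs and
a shift by~$1$, and $Z/d\Omega=H$.
 The two long exact sequences give
$$
 t_i(d\Omega)\le 1+\max\bigl(i,\,t_{i-1}(Z)\bigr), \qquad
 t_i(Z)\le\max\bigl(i,\,t_i(d\Omega)\bigr).
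$$
 By induction, $t_i(Z)\le i+1$.
 Since $Z/Z^+$ and $Z'/Z^+$ are trivial modules in degree zero, the same
bound holds for $Z^+$ and~$Z'$.
 This proves the first assertion.
 Now let $M$ be a nonnegatively graded $Z'$-module that is Koszul
over~$A$.
 The map $Z'\ot M_0\to M$ is surjective, and its kernel $N$ lies in
positive degrees and satisfies
$t_i(N)\le\max\bigl(t_i(Z'),\,t_{i+1}(M)\bigr)\le i+1$.
 So $N$, shifted down by~$1$, is again Koszul over~$A$.
 Iterating from $M=k$ produces a linear free resolution of $k$ over~$Z'$.

\end{document}
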